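\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ii}{\mathrm i}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}\sloppy

\title{A Short Proof of the Invariance Principle for Fractional Brownian Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wang's theorem that partial sums of linear random fields with product coefficients and dependent innovations converge to a fractional Brownian sheet. The hypotheses are unchanged. The proof rests on one covariance formula for functions of independent variables. Applied to a power, the formula gives the moment inequality. Applied to an exponential, it gives the central limit theorem. We use no $m$-dependent approximation, blocking or coefficient averaging, and we quote no martingale inequality or other central limit theorem.
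\end{abstract}

\section{Introduction}

Let $\{X_j\}_{j\in\Zd}$ be a centered stationary random field, and form the linear field
\begin{equation}\label{eq:model}
\xi_i=\sum_{j\in\Zd}a_{i-j}X_j,\qquad a_i=\prod_{q=1}^d a_{i_q}(q),\qquad i\in\Zd,
\end{equation}
where each sequence $a(q)$ is in $\ell^2(\Z)$. For $n=(n_1,\dots,n_d)$ and $t\in[0,1]^d$, put
\[
S_n(t)=\sum_{i_1=1}^{\floor{n_1t_1}}\cdots\sum_{i_d=1}^{\floor{n_dt_d}}\xi_i .
\]
For a multi-index, $n\to\infty$ means $\min_q n_q\to\infty$. Every $S_n(t)$ is a weighted sum
\[
S(c)=\sum_{j\in\Zd}c_jX_j,\qquad c\in\ell^2(\Zd).
\]
The study of $S_n$ therefore has two parts:
\begin{itemize}
\item[(i)] a \emph{central limit theorem} for $S(c_n)$, for suitable weights $c_n$;
\item[(ii)] an \emph{invariance principle} for the normalized process $\{S_n(t)\}_{t\in[0,1]^d}$.
\end{itemize}
The limit in (ii) is a multiple of the \emph{fractional Brownian sheet} $\B^H$ with index $H\in(0,1)^d$. This is the continuous centered Gaussian field with
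\begin{equation}\label{eq:fBs}
\E(\B^H_s\B^H_t)=\prod_{q=1}^d\frac{s_q^{2H_q}+t_q^{2H_q}-|s_q-t_q|^{2H_q}}2 .
\end{equation}

For $d=1$, the subject goes back to Davydov \cite{Dav}. Dependent innovations were treated by Peligrad and Utev \cite{PU06} and by Dedecker, Merlev\`ede and Peligrad \cite{DMP}, among others. For general $d$, Lavancier \cite{Lav} used a spectral method. Wang \cite{Wang} settled (i) and (ii) under the physical dependence condition of Wu \cite{Wu} and El Machkouri, Voln\'y and Wu \cite{EVW}. Bierm\'e and Durieu \cite{BD} found a convenient shift condition on the weights for (i). Klicnarov\'a, Voln\'y and Wang \cite{KVW} then extended both results to Hannan's condition. Each of \cite{Wang,BD,KVW} first obtains a moment inequality from martingale theory and then approximates $X$ by $m$-dependent fields.

This note proves the main theorem of \cite{Wang} directly. Following the idea of Chatterjee's version of Stein's method \cite{Ch08}, we expand $\E[Sf(S)]$, where $S=S(c)$, over the independent variables that generate $X$. When $f$ is a power, H\"older's inequality turns the expansion into the moment bound. When $f$ is an exponential, we use two observations. First, if the sites are ordered lexicographically, the expansion is built from translates of a fixed summable family of integrable variables. Second, if the weights are uniformly small, each translate is almost independent of $S$. Together they give Stein's equation $\E[Sf(S)]\approx \mathrm{const}\cdot\E f'(S)$, with only second moments assumed. A dyadic decomposition of boxes then leads from (i) to (ii).

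Section~\ref{sec:prelim} contains the covariance formula and the moment inequality. Part (i) is Theorem~\ref{thm:CLT} in Section~\ref{sec:CLT}, and part (ii) is Theorem~\ref{thm:IP} in Section~\ref{sec:IP}. Section~\ref{sec:disc} compares the proof with earlier ones and records the sources of its ideas.

\section{Preliminaries on physical dependence and covariances}\label{sec:prelim}

Let $\epsilon=\{\epsilon_i\}_{i\in\Zd}$ be i.i.d., and suppose that
\[
X_i=g(\epsilon_{i-j}:j\in\Zd),\qquad \E X_0=0,
\]
with $g$ measurable. Let $X_i^*$ be $X_i$ with $\epsilon_0$ replaced by an independent copy. The \emph{physical dependence measure} is
\[
\Delta_p=\sum_{i\in\Zd}\|X_i-X_i^*\|_p .
\]
In this section we fix $p\ge2$ with $\Delta_p<\infty$. Norms of sequences are written $|c|_2$ and $|c|_\infty$.

From now on, all random variables are functions of $\epsilon$. For $A\subset\Zd$, let $E_A$ be the operator that integrates out $\{\epsilon_i\}_{i\in A}$. It is a contraction of $L^p$, and $E_AE_B=E_{A\cup B}$. With $\prec$ the lexicographic order, set
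\[
D_k=I-E_{\{k\}},\qquad P_k=E_{\{i:\,i\succ k\}}D_k,\qquad k\in\Zd .
\]
Let $\theta_k$ be the shift that replaces each $\epsilon_i$ by $\epsilon_{i+k}$. Then $\theta_kX_u=X_{k+u}$ and $\theta_kD_0=D_k\theta_k$. Since $\prec$ is translation invariant, also $\theta_kP_0=P_k\theta_k$. Put $\delta_u=\|D_0X_u\|_p$. As $D_0X_u=\E(X_u-X_u^*\mid\epsilon)$, we have
\begin{equation}\label{eq:delta}
\|P_kX_{k+u}\|_p\le\|D_kX_{k+u}\|_p=\delta_u,\qquad \sum_u\delta_u\le\Delta_p .
\end{equation}
Integrating out one variable at a time gives, for finite $F\subset\Zd$,
\begin{equation}\label{eq:F}
\|U-E_FU\|_p\le\sum_{k\in F}\|D_kU\|_p .
\end{equation}
In particular $X_0\in L^p$: take $U=X_0$, let $F\uparrow\Zd$ so that $E_FX_0\to\E X_0=0$ almost surely, and apply Fatou's lemma.

\begin{Lem}[Covariance formula]\label{lem:cov}
Let $U,V\in L^2$, and let $f\in C^1(\R)$ have a bounded derivative. Then
\begin{align}
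\cov(U,V)&=\sum_k\E(P_kU\cdot D_kV),\label{eq:cov1}\\
\cov(U,f(U))&=\sum_k\E(P_kU\cdot D_kU\cdot R_k),\qquad R_k=\int_0^1f'(U-sD_kU)\,ds.\label{eq:cov2}
\end{align}
\end{Lem}

\begin{proof}
We have $P_kU=\E(U\mid\epsilon_i:i\preceq k)-\E(U\mid\epsilon_i:i\prec k)$, so the $P_k$ are orthogonal projections of $L^2$ with mutually orthogonal ranges. If $U$ depends on finitely many $\epsilon_i$, then $\sum_kP_kU$ is a finite sum that telescopes to $U-\E U$. By density, $\sum_kP_kU=U-\E U$ for all $U\in L^2$. Hence
\[
\cov(U,V)=\sum_k\E(P_kU\cdot V).
\]
Since $E_{\{k\}}P_k=0$, in the $k$th term we may subtract from $V$ any $L^2$ variable that does not depend on $\epsilon_k$. Subtracting $E_{\{k\}}V$ gives \eqref{eq:cov1}. For $V=f(U)$, subtracting $f(E_{\{k\}}U)=f(U-D_kU)$ gives \eqref{eq:cov2}.
\end{proof}

The first consequence is the inequality of \cite[Proposition 1]{EVW}, with $p-1$ in place of $2p$.

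\begin{Thm}\label{thm:moment}
For finitely supported $c$,
\[
\|S(c)\|_p\le\sqrt{p-1}\,\Delta_p\,|c|_2 .
\]
Hence $S$ extends to a linear map $\ell^2(\Zd)\to L^p$ with the same bound, and the series in \eqref{eq:model} converges in $L^p$.
\end{Thm}

\begin{proof}
Let $U=S(c)$. By \eqref{eq:delta}, $\|D_kU\|_p\le\sum_u\delta_u|c_{k+u}|$. The triangle inequality in $\ell^\infty$ and in $\ell^2$ gives
\begin{equation}\label{eq:grad}
\sup_k\|D_kU\|_p\le\Delta_p|c|_\infty,\qquad \sum_k\|D_kU\|_p^2\le\Delta_p^2|c|_2^2 .
\end{equation}
Apply \eqref{eq:cov2} to $f(x)=\int_0^x\min(|y|,K)^{p-2}\,dy$. The variable $U-sD_kU$ is a convex combination of $U$ and $E_{\{k\}}U$, so its $L^p$ norm is at most $\|U\|_p$. H\"older's inequality with exponents $p$, $p$ and $p/(p-2)$ gives
\[
\E[Uf(U)]\le\|U\|_p^{p-2}\sum_k\|D_kU\|_p^2\le\|U\|_p^{p-2}\Delta_p^2|c|_2^2 .
\]
As $K\to\infty$, the left side increases to $\|U\|_p^p/(p-1)$.
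\end{proof}

\section{A central limit theorem}\label{sec:CLT}

In this section $p=2$. Write $(T_uc)_j=c_{j+u}$, and let $e_1,\dots,e_d$ be the standard basis of $\Zd$. The statement below is known \cite{BD,KVW}; our contribution is the proof.

\begin{Thm}\label{thm:CLT}
Suppose $\Delta_2<\infty$. Then $\sigma^2=\sum_h\E(X_0X_h)$ converges absolutely. If $c_1,c_2,\ldots\in\ell^2(\Zd)$ satisfy
\begin{equation}\label{eq:shift}
|c_n|_2\to\kappa<\infty\qquad\text{and}\qquad |T_{e_q}c_n-c_n|_2\to0,\quad q=1,\dots,d,
\end{equation}
then $S(c_n)\Rightarrow\mathcal N(0,\kappa^2\sigma^2)$.
\end{Thm}

\begin{proof}
Put $Z^{u,v}=P_0X_u\cdot D_0X_v$, so that $\|Z^{u,v}\|_1\le\delta_u\delta_v$ and
\[
\theta_kZ^{u,v}=P_kX_{k+u}\cdot D_kX_{k+v}.
\]
By \eqref{eq:cov1}, $\E(X_0X_h)=\sum_k\E Z^{-k,h-k}$. Thus the series for $\sigma^2$ converges absolutely, and
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{u,v}\E Z^{u,v}=\Big\|\sum_uP_0X_u\Big\|_2^2\ge0 .
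\end{equation}

By Theorem~\ref{thm:moment}, we may assume that each $c_n$ has finite support. Condition \eqref{eq:shift} gives $|T_uc_n-c_n|_2\to0$ for every $u$, and so
\begin{equation}\label{eq:corr}
\sum_kc_{n,k+u}\,c_{n,k+v}\to\kappa^2\qquad\text{for all }u,v.
\end{equation}
Telescoping along lines parallel to $e_1$ and using Cauchy--Schwarz, we also get
\begin{equation}\label{eq:sup}
|c_n|_\infty^2\le\sum_j|c_{n,j+e_1}^2-c_{n,j}^2|\le2|c_n|_2\,|T_{e_1}c_n-c_n|_2\to0 .
\end{equation}

Fix $\lambda\in\R$. Apply \eqref{eq:cov2} to $U_n=S(c_n)$ and $f(x)=e^{\ii\lambda x}$, and write $R_{n,k}$ for $R_k$. Expanding $P_kU_n$ and $D_kU_n$ gives
\begin{equation}\label{eq:expand}
\E[U_nf(U_n)]=\sum_{u,v}\ \sum_kc_{n,k+u}\,c_{n,k+v}\,\E(\theta_kZ^{u,v}\cdot R_{n,k}).
\end{equation}
We claim that, for every $Z\in L^1$,
\begin{equation}\label{eq:indep}
\sup_k\big|\E(\theta_kZ\cdot R_{n,k})-\E Z\cdot\E f'(U_n)\big|\to0 .
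\end{equation}
Since $f'$ is bounded, it suffices by density to treat a bounded $Z$ that depends only on $\{\epsilon_i\}_{i\in F}$, with $F$ finite. Then $V=E_{k+F}U_n$ is independent of $\theta_kZ$. So the difference in \eqref{eq:indep} vanishes if both $R_{n,k}$ and $f'(U_n)$ are replaced by $f'(V)$. As $f'$ is $\lambda^2$-Lipschitz, \eqref{eq:F} and \eqref{eq:grad} bound the cost of these replacements by
\[
\lambda^2\|Z\|_\infty\big(2\|U_n-V\|_2+\|D_kU_n\|_2\big)\le\lambda^2\|Z\|_\infty(2|F|+1)\Delta_2\,|c_n|_\infty .
\]
This tends to $0$ by \eqref{eq:sup}, which proves the claim.

We have $\sum_k|c_{n,k+u}c_{n,k+v}|\le|c_n|_2^2$. Hence the inner sum in \eqref{eq:expand} is bounded by $|\lambda||c_n|_2^2\delta_u\delta_v$, and by \eqref{eq:corr} and \eqref{eq:indep} it equals $\kappa^2\,\E Z^{u,v}\,\E f'(U_n)+o(1)$. Dominated convergence in $(u,v)$ and \eqref{eq:sigma} give
\[
\E[U_nf(U_n)]-\kappa^2\sigma^2\,\E f'(U_n)\to0 .
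\]
For $\varphi_n(\lambda)=\E e^{\ii\lambda U_n}$, this says that $\varphi_n'(\lambda)+\kappa^2\sigma^2\lambda\varphi_n(\lambda)\to0$. The convergence is bounded on compact sets, because $|\varphi_n'|\le\Delta_2|c_n|_2$. Multiplying by $e^{\kappa^2\sigma^2\lambda^2/2}$ and integrating from $0$, we obtain $e^{\kappa^2\sigma^2\lambda^2/2}\varphi_n(\lambda)\to1$.
\end{proof}

Theorem~\ref{thm:CLT} contains the central limit theorem for ``regular'' coefficients \cite[Theorem 2]{Wang}. We do not need this below, but we record it because only one of the conditions that define regularity is used.

\begin{Coro}
Suppose $\Delta_2<\infty$ and $|c_n|_2=1$. Let $c_n^{(l)}$ be obtained by averaging $c_n$ over each cube $lk+\{1,\dots,l\}^d$, $k\in\Zd$. If $|c_n-c_n^{(l)}|_2\to0$ for every $l$, then $S(c_n)\Rightarrow\mathcal N(0,\sigma^2)$.
\end{Coro}

\begin{proof}
The sequence $T_{e_q}c_n^{(l)}-c_n^{(l)}$ vanishes outside one face of each cube, so its norm is at most $2l^{-1/2}|c_n^{(l)}|_2\le2l^{-1/2}$. Thus $\limsup_n|T_{e_q}c_n-c_n|_2\le2l^{-1/2}$ for every $l$, and \eqref{eq:shift} holds.
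\end{proof}

\section{An invariance principle}\label{sec:IP}

We work in the Skorokhod space $D[0,1]^d$ of \cite{BW}. Its metric is dominated by the uniform distance. For a finite interval $J\subset\Z$, define $\beta^q_J\in\ell^2(\Z)$ by
\[
\beta^q_J(j)=\sum_{i\in J}a_{i-j}(q).
\]
Its norm depends only on $q$ and on the cardinality $|J|$; call it $v_q(|J|)$, with $v_q(0)=0$. For a box $B=J_1\times\dots\times J_d$, the product form \eqref{eq:model} gives
\begin{equation}\label{eq:box}
\xi(B):=\sum_{i\in B}\xi_i=S(\beta_B),\qquad \beta_B=\bigotimes_{q=1}^d\beta^q_{J_q},\qquad |\beta_B|_2=\prod_{q=1}^dv_q(|J_q|).
\end{equation}
Put $b_n=\prod_qv_q(n_q)$ and $W_n(t)=S_n(t)/b_n$.

\begin{Thm}[Wang {\cite[Theorem 3]{Wang}}]\label{thm:IP}
Let $H\in(0,1)^d$. Assume that
\begin{equation}\label{eq:RV}
\lim_{m\to\infty}\frac{v_q(\floor{sm})^2}{v_q(m)^2}=s^{2H_q},\qquad s\in[0,1],\quad q=1,\dots,d,
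\end{equation}
and that $\Delta_p<\infty$ for some $p\ge2$ with $p>\max_q1/H_q$. Then $W_n\Rightarrow\sigma\B^H$ in $D[0,1]^d$ as $n\to\infty$, where $\sigma^2=\sum_h\E(X_0X_h)$.
\end{Thm}

\begin{Rem}
Our $v_q(m)$ is the quantity $b_m(q)$ of \cite{Wang}. The statement printed there omits the factor $\sigma$, which is needed, as one sees by rescaling $X$. The case $\sigma=0$ is allowed here.
\end{Rem}

We first prove a bound on $v_q$, and then treat the finite-dimensional distributions and tightness in turn. Since $\beta_J^q$ is additive in $J$, the triangle inequality gives
\begin{equation}\label{eq:sub}
|v_q(m)-v_q(m')|\le v_q(|m-m'|).
\end{equation}

\begin{Lem}\label{lem:potter}
Assume \eqref{eq:RV}, and let $0<\alpha<H_q$. There is a constant $C$ such that
\[
v_q(m)\le C(m/N)^\alpha v_q(N),\qquad 1\le m\le N.
\]
In particular, $v_q(N)\to\infty$.
\end{Lem}

\begin{proof}
Drop the index $q$. We have $v(m)>0$ for $m\ge1$: otherwise, by \eqref{eq:sub}, the denominator in \eqref{eq:RV} would vanish at all multiples of $m$. Put $\rho=2^{-\alpha}$ and $v^*(N)=\max_{m\le N}v(m)$. By \eqref{eq:RV} with $s=1/2$, we have $v(m)\le\rho\,v(2m)$ for all but finitely many $m$. Doubling $m$ for as long as it stays at most $N$, we get
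\[
v(m)\le C(m/N)^\alpha v^*(N).
\]
It remains to show that $v^*(N)=O(v(N))$. The case $m=1$ shows that $v^*(N)\to\infty$. So for large $N$ we have $v(m)\le\rho\,v^*(N)$ for all $m\le N/2$, including the finitely many exceptional $m$. For $N/2<m\le N$, \eqref{eq:sub} then gives $v(m)\le v(N)+\rho\,v^*(N)$. Hence $v^*(N)\le v(N)/(1-\rho)$ for large $N$.
\end{proof}

\begin{Prop}[Finite-dimensional distributions]\label{prop:fdd}
If $\Delta_2<\infty$ and \eqref{eq:RV} holds, the finite-dimensional distributions of $W_n$ converge to those of $\sigma\B^H$.
\end{Prop}

\begin{proof}
By \eqref{eq:box}, $W_n(t)=S(c_n(t))$, where
\[
c_n(t)=\bigotimes_{q=1}^d c_n^q(t_q),\qquad c_n^q(x)=\frac{\beta^q_{\{1,\dots,\floor{n_qx}\}}}{v_q(n_q)} .
\]
By \eqref{eq:RV}, $|c_n^q(x)|_2\to x^{H_q}$. The difference $\beta_J^q(\cdot+1)-\beta^q_J$ telescopes to two terms, each of norm $|a(q)|_2=v_q(1)$. Therefore
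\begin{equation}\label{eq:shiftt}
|T_{e_q}c_n(t)-c_n(t)|_2=O\big(1/v_q(n_q)\big)\to0 .
\end{equation}
Next, the integers $|\floor{n_qx}-\floor{n_qy}|$ and $\floor{n_q|x-y|}$ differ by at most $1$. So \eqref{eq:sub}, \eqref{eq:RV} and $v_q(n_q)\to\infty$ give
\[
|c_n^q(x)-c_n^q(y)|_2=\frac{v_q(|\floor{n_qx}-\floor{n_qy}|)}{v_q(n_q)}\to|x-y|^{H_q}.
\]
Polarizing in each factor and comparing with \eqref{eq:fBs}, we find
\[
\langle c_n(s),c_n(t)\rangle\to\E(\B_s^H\B_t^H).
\]
Together with \eqref{eq:shiftt}, this shows that every finite linear combination $\sum_r\lambda_rc_n(t^{(r)})$ satisfies \eqref{eq:shift} with $\kappa^2=\operatorname{Var}\big(\sum_r\lambda_r\B^H_{t^{(r)}}\big)$. Theorem~\ref{thm:CLT} and the Cram\'er--Wold device finish the proof.
\end{proof}

Let $w(x,\eta)=\sup\{|x(t)-x(s)|:\max_q|t_q-s_q|\le\eta\}$ be the modulus of continuity of a function $x$ on $[0,1]^d$.

\begin{Prop}[Tightness]\label{prop:tight}
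Under the hypotheses of Theorem~\ref{thm:IP}, there are $\gamma>0$ and $C<\infty$ such that $\limsup_n\|w(W_n,\eta)\|_p\le C\eta^\gamma$ for all $\eta\in(0,1)$.
\end{Prop}

\begin{proof}
Choose $\gamma>0$ with $\gamma+1/p<\min_qH_q$, and let $\Lambda_n=\prod_q\{1,\dots,n_q\}$. Call an interval dyadic if it has the form $\{h2^k+1,\dots,(h+1)2^k\}$. Consider vectors $r$ of nonnegative integers with $2^{r_q}\le n_q$ for all $q$. Let $M_r$ be the maximum of $|\xi(Q)|$ over the boxes $Q\subset\Lambda_n$ whose sides are dyadic intervals of lengths $2^{r_1},\dots,2^{r_d}$. There are at most $\prod_qn_q2^{-r_q}$ such boxes. By Theorem~\ref{thm:moment}, \eqref{eq:box} and Lemma~\ref{lem:potter} with $\alpha=\gamma+1/p$,
\begin{equation}\label{eq:Mr}
\|M_r\|_p\le\Big(\sum_Q\|\xi(Q)\|_p^p\Big)^{1/p}\le C\prod_{q=1}^d\Big(\frac{n_q}{2^{r_q}}\Big)^{1/p}v_q(2^{r_q})\le C'b_n\prod_{q=1}^d\Big(\frac{2^{r_q}}{n_q}\Big)^\gamma .
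\end{equation}

Suppose $\max_q|t_q-s_q|\le\eta$ and $\min_qn_q\ge1/\eta$. Changing one coordinate at a time, write $S_n(t)-S_n(s)=\sum_q\pm\xi(B_q)$, where $B_q\subset\Lambda_n$ is a box whose $q$th side has length at most $\eta n_q+1\le2\eta n_q$. An interval is the disjoint union of its maximal dyadic subintervals, and at most two of these have any given length. Splitting each side of $B_q$ in this way gives
\[
w(S_n,\eta)\le2^d\sum_{q=1}^d\ \sum_{r:\,2^{r_q}\le2\eta n_q}M_r .
\]
Now take $L^p$ norms and insert \eqref{eq:Mr}. The sum over $r$ factors into $d$ geometric sums. The $q$th is at most $(2\eta)^\gamma/(1-2^{-\gamma})$, and each of the others is at most $1/(1-2^{-\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Let $W=\sigma\B^H$, and let $\Phi$ be a bounded $1$-Lipschitz function on $D[0,1]^d$. For an integer $l\ge2$, put $\pi_lx(t)=x(\floor{lt_1}/l,\dots,\floor{lt_d}/l)$. Then $\Phi(\pi_lx)$ is a bounded continuous function of finitely many values of $x$. So $\E\Phi(\pi_lW_n)\to\E\Phi(\pi_lW)$ by Proposition~\ref{prop:fdd}, which applies because $\Delta_2\le\Delta_p$. Also $|\Phi(x)-\Phi(\pi_lx)|\le w(x,1/l)$. Proposition~\ref{prop:tight} therefore yields
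\[
\limsup_n|\E\Phi(W_n)-\E\Phi(W)|\le Cl^{-\gamma}+\E|\Phi(\pi_lW)-\Phi(W)| .
\]
Since $W$ is continuous, the right side tends to $0$ as $l\to\infty$.
\end{proof}

\section{Discussions}\label{sec:disc}

We compare the argument with its two closest predecessors, \cite{Wang} and \cite{KVW}.

\medskip
In \cite{Wang}, the central limit theorem is reached in four stages: $m$-dependent approximation, coefficient averaging, blocking, and a limit theorem for independent arrays. The stages are joined by a triple limit. Regularity of the weights is then checked by induction on $d$, and checked again for linear combinations. The moment inequality and the approximation lemma are imported from \cite{EVW}, and the one-dimensional estimates on the weights from \cite{PU97,PU06}. Tightness relies on a regular variation lemma and an external criterion. Here the four stages are replaced by the expansion \eqref{eq:expand} and the estimate \eqref{eq:indep}. The regularity checks are replaced by \eqref{eq:shiftt}, and none of the imported results is used.

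\medskip
The proof in \cite{KVW} is the most economical earlier one that we know. It uses the shift condition of \cite{BD}, as we do. Its moment inequality comes from a multiparameter martingale decomposition and $d$ applications of Rio's inequality \cite{Rio}. It then constructs $m$-dependent fields, controls the approximation errors and variances, and invokes Heinrich's central limit theorem for $m$-dependent fields \cite{Hei}. In our proof, Lemma~\ref{lem:cov} does the work of both of these quoted theorems. The field $X$ is never replaced by another one; all that remains of the approximation is the density argument for a single variable $Z$ in \eqref{eq:indep}. On the other hand, \cite{KVW} works under Hannan's condition, which is weaker than $\Delta_p<\infty$, and we do not recover that extension.

\medskip
The tools have earlier sources. Lemma~\ref{lem:cov} is a fixed-order version of Chatterjee's covariance formula \cite[Lemma 2.3]{Ch08}. Deriving normal approximations and moment bounds from identities of this kind is his idea \cite{Ch07,Ch08}. His general bound \cite[Theorem 2.2]{Ch08} involves third moments and a variance estimate, both of which \eqref{eq:indep} avoids. For recent quantitative uses of Stein's method under physical dependence, see \cite{CLZ,Max}. Lexicographic martingale differences are a standard device for functionals of i.i.d.\ fields; see Penrose \cite{Pen}. The bound \eqref{eq:grad} is the computation of \cite{EVW}, and the constant $p-1$ also follows from \cite{Rio}. The differential equation for $\varphi_n$ is used as in Tikhomirov \cite{Tik} and Bolthausen \cite{Bol}. That \eqref{eq:shift} forces $|c_n|_\infty\to0$ was shown in \cite{BDW}, using an idea from \cite{PU97}. Lemma~\ref{lem:potter} is a case of Potter's bound \cite[Theorem 1.5.6]{BGT}. The polarization in Proposition~\ref{prop:fdd} is taken from \cite{Wang}, and Proposition~\ref{prop:tight} is classical dyadic chaining, in the spirit of M\'oricz \cite{Mor}.

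\begin{thebibliography}{99}

\bibitem{BW} P.~J. Bickel and M.~J. Wichura. Convergence criteria for multiparameter stochastic processes and some applications. \emph{Ann. Math. Statist.} 42 (1971), 1656--1670.

\bibitem{BD} H.~Bierm\'e and O.~Durieu. Invariance principles for self-similar set-indexed random fields. \emph{Trans. Amer. Math. Soc.} 366 (2014), 5963--5989.

\bibitem{BDW} H.~Bierm\'e, O.~Durieu and Y.~Wang. Invariance principles for operator-scaling Gaussian random fields. \emph{Ann. Appl. Probab.} 27 (2017), 1190--1234.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Bol} E.~Bolthausen. On the central limit theorem for stationary mixing random fields. \emph{Ann. Probab.} 10 (1982), 1047--1050.

\bibitem{CLZ} Z.-J. Cai, C.~Lu and Z.-S. Zhang. Sharp Berry--Esseen bounds for weakly dependent sums under Bartlett studentization. Preprint, arXiv:2612.05957, 2026.

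\bibitem{Ch07} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{Ch08} S.~Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{Dav} Yu.~A. Davydov. The invariance principle for stationary processes. \emph{Theory Probab. Appl.} 15 (1970), 487--498.

\bibitem{DMP} J.~Dedecker, F.~Merlev\`ede and M.~Peligrad. Invariance principles for linear processes with application to isotonic regression. \emph{Bernoulli} 17 (2011), 88--113.

\bibitem{EVW} M.~El Machkouri, D.~Voln\'y and W.~B. Wu. A central limit theorem for stationary random fields. \emph{Stochastic Process. Appl.} 123 (2013), 1--14.

\bibitem{Max} \emph{Gaussian approximation for maxima under physical dependence}. Preprint, arXiv:2612.26982, 2026.

\bibitem{Hei} L.~Heinrich. Asymptotic behaviour of an empirical nearest-neighbour distance function for stationary Poisson cluster processes. \emph{Math. Nachr.} 136 (1988), 131--148.

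\bibitem{KVW} J.~Klicnarov\'a, D.~Voln\'y and Y.~Wang. Limit theorems for weighted Bernoulli random fields under Hannan's condition. \emph{Stochastic Process. Appl.} 126 (2016), 1819--1838. arXiv:1504.01419.

\bibitem{Lav} F.~Lavancier. Invariance principles for non-isotropic long memory random fields. \emph{Stat. Inference Stoch. Process.} 10 (2007), 255--282.

\bibitem{Mor} F.~M\'oricz. A general moment inequality for the maximum of the rectangular partial sums of multiple series. \emph{Acta Math. Hungar.} 41 (1983), 337--346.

\bibitem{PU97} M.~Peligrad and S.~Utev. Central limit theorem for linear processes. \emph{Ann. Probab.} 25 (1997), 443--456.

\bibitem{PU06} M.~Peligrad and S.~Utev. Central limit theorem for stationary linear processes. \emph{Ann. Probab.} 34 (2006), 1608--1622.

\bibitem{Pen} M.~D. Penrose. A central limit theorem with applications to percolation, epidemics and Boolean models. \emph{Ann. Probab.} 29 (2001), 1515--1546.

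\bibitem{Rio} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22 (2009), 146--163.

\bibitem{Tik} A.~N. Tikhomirov. On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.

\bibitem{Wang} Y.~Wang. An invariance principle for fractional Brownian sheets. \emph{J. Theoret. Probab.} 27 (2014), 1124--1139. arXiv:1109.5160.

\bibitem{Wu} W.~B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.

\end{thebibliography}

\end{document}
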